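# On the validity of subsampling for strongly dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when subsampling is valid for all roots computed from a stationary Gaussian random field with an arbitrary spectral measure. For a sampling region of side $n$, it is necessary and sufficient that no linear filter supported on a block retain a fixed share of its variance in one frequency cell of width $2\pi/n$. The same criterion holds for a class of non-Gaussian fields, and it holds uniformly over classes of distributions. It follows that every block size $b=o(n)$ may be used when the spectral measure is doubling, as it is for the standard isotropic, separable, seasonal and multivariate long-memory models. Applications include the exact rate of convergence under isotropic long memory, anharmonic crystals up to criticality, and time series for which $b=o(n)$ is not enough.

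## 1. Introduction

Let $X=(X_t:t\in\mathbf Z^k)$ be a stationary random field with distribution $P\in\mathbf P$, observed on a region of side $n$, and let $R_n$ be a real-valued root with distribution function $J_n(x,P)$. Subsampling evaluates a version $R_b$ of the root on each translate of a block of size $b$. The empirical distribution $L_n(x,P)$ of these values then supplies critical values. We ask for which fields and block sizes this procedure achieves

$$
\liminf_{n\to\infty}\inf_{P\in\mathbf P}P\{L_n^{-1}(\alpha_1,P)\le R_n\le L_n^{-1}(1-\alpha_2,P)\}\ge1-\alpha_1-\alpha_2. \tag{1}
$$

By convention, $L_n^{-1}(0,P)=-\infty$ and $L_n^{-1}(1,P)=+\infty$.

For i.i.d. data, Romano and Shaikh (2012) split this question in two. They first show that $L_n$ is close to the distribution $J_b$ of $R_b$, with a bound that does not involve the root: the subsamples are worth $\lfloor n/b\rfloor$ independent observations. Coverage then depends only on a comparison of $J_b$ with $J_n$. Their second step does not use independence. The problem for dependent data is therefore to find the effective number of independent blocks.

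We solve this problem for all stationary Gaussian fields. Let $\kappa_n(P)$ be the largest fraction of its variance that a linear filter supported on the block can place in a frequency cube of side $2\pi/n$. We show that the blocks are worth at least a constant multiple of $1/\kappa_n(P)$ independent observations. Moreover, (1) holds for all roots for which $J_b$ and $J_n$ merge uniformly if and only if

$$
\sup_{P\in\mathbf P}\kappa_n(P)\to0. \tag{2}
$$

Although (2) involves only covariances, the equivalence extends to a class of non-Gaussian fields that includes nonlinear Gibbs fields.

The classical theory for time series and random fields assumes strong mixing; see Politis and Romano (1994) and Lahiri (2003). Under long memory, subsampling for the mean of a time series was studied by Hall, Jing and Lahiri (1998), Nordman and Lahiri (2005) and Zhang et al. (2013). The work closest to ours concerns general roots of functions of a Gaussian time series with memory parameter $d\in(0,1/2)$. Bai, Taqqu and Zhang (2016) allow $b=o(n^{1-2d})$, and Betken and Wendler (2018) allow $b=O(n^{1-d-\epsilon})$ under further regularity conditions. Bai and Taqqu (2017) reach $b=o(n)$ for spectral densities $|1-e^{i\lambda}|^{-2d}f_0(\lambda)$, where $f_0$ is bounded below and has absolutely summable Fourier coefficients of order $1/j$. They also treat vector series with uncorrelated components. To our knowledge, neither a result for general roots of long-memory fields with $k\ge2$ nor a necessary and sufficient spectral condition, even for $k=1$, has been available.

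The last three papers all verify the condition

$$
\frac1n\sum_{j\le n}\alpha^{\rm mix}_{j,b}\to0, \tag{3}
$$

where $\alpha^{\rm mix}_{j,b}$ is the strong mixing coefficient between two blocks at lag $j$. Bai and Taqqu (2017, Section 1) note that it is unclear whether $b=o(n)$ implies (3) in general. We show that (3) can fail while subsampling converges at the i.i.d. rate, so our criterion cannot be reached through (3). We also show that, when long memory is specified only by the asymptotics of the covariances, subsampling itself can fail as soon as $b/n^{1-2d}\to\infty$.

Our proofs treat all the blocks together rather than in pairs. A large sieve argument handles linear statistics. We pass to arbitrary statistics by a Brascamp–Lieb inequality in the Gaussian case, and by a variance inequality for projections of a non-Gaussian vector, Lemma A.3, in general.

Section 2 states the criterion, its converse and a sufficient condition for it. Section 3 gives applications to random fields and time series. All proofs are in the Appendix.

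## 2. General results

### 2.1. The subsampling distribution

Let $X$ be a strictly stationary $\mathbf R^m$-valued field with mean zero and $0<E|X_0|^2<\infty$. It is observed on a set $G_n\subseteq\{0,\dots,n-1\}^k$. The block is any set $B=B_n$ with $0\in B\subseteq\{-b,\dots,b\}^k$, where $b=b_n\ge1$. Put

$$
T=\{t:t+B\subseteq G_n\},\qquad X^t=(X_{t+s}:s\in B),\qquad \operatorname{av}_t=\frac1{|T|}\sum_{t\in T}.
$$

Our only geometric assumption is that $|T|\ge\rho n^k$ for a fixed $\rho>0$.

A root $R_n$ is a real measurable function of the observations, and a block root $R_b$ is a real measurable function of a block. Both may depend on $n$ and $P$. Let $J_b(x,P)$ be the distribution function of $R_b(X^0)$, and define

$$
L_n(x,P)=\operatorname{av}_t1\{R_b(X^t)\le x\},\qquad
D_n(P)=\sup_{R_b}E_P\sup_x|L_n(x,P)-J_b(x,P)|.
$$

A *filter* is a field $W_t=\sum_{s\in B}p_s'X_{t+s}$ with $p_s\in\mathbf C^m$. Its spectral measure $\nu_W$ on the torus $\mathbf T^k=(\mathbf R/2\pi\mathbf Z)^k$ is defined by $EW_t\overline{W_0}=\int e^{it\cdot\lambda}\,d\nu_W(\lambda)$. A *cell* is a half-open cube in $\mathbf T^k$ of side $2\pi/n$. Define

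$$
\kappa_n(P)=\sup\Big\{\frac{\nu_W(I)}{E|W_0|^2}:\ W\ne0\text{ a filter},\ I\text{ a cell}\Big\},\qquad
\Lambda_n=\min\Big\{1,\frac{e^{2\pi k}\kappa_n(P)}{\rho}\Big\}.
$$

For a white noise time series, computing $\kappa_n$ is the concentration problem of Slepian (1978).

For $A\ge1$, call a mean-zero random vector $\varepsilon$ of any dimension *$A$-regular* if it has a density $e^{-V}$ with $V\in C^2$ and

$$
\sup_x\|\nabla^2V(x)\|_{\rm op}\le A,\qquad \operatorname{Var}g(\varepsilon)\le E|\nabla g(\varepsilon)|^2\quad\text{for all smooth }g. \tag{4}
$$

Convexity of $V$ is not required. Let $\mathbf P_A$ be the class of fields each of whose finite-dimensional distributions is a limit, weakly and in covariance, of linear images of $A$-regular vectors.

Every centered stationary Gaussian field belongs to $\mathbf P_1$. Moving averages with square-summable coefficients belong to $\mathbf P_A$ if their i.i.d. innovations can be rescaled to satisfy (4). A nonlinear example is given in Example 3.2.

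**Theorem 2.1.** *Let $P\in\mathbf P_A$. There are constants $c,C>0$, depending only on $A$, $k$ and $\rho$, for which the following hold.*

*(i) For every bounded measurable $F$,*

$$
\operatorname{Var}\big(\operatorname{av}_tF(X^t)\big)\le26A^{3/2}\Lambda_n^{1/2}\operatorname{Var}F(X^0). \tag{5}
$$

*Moreover, $D_n(P)\le C\kappa_n(P)^{1/5}$.*

*(ii) If $P$ is Gaussian, then for every bounded measurable $F$ and every $s\in\mathbf R$,*

$$
E\exp\big\{s\operatorname{av}_tF(X^t)\big\}\le\big(E\exp\{s\Lambda_nF(X^0)\}\big)^{1/\Lambda_n}. \tag{6}
$$

*Moreover, $D_n(P)\le C\kappa_n(P)^{1/2}$.*

*(iii) There is a real filter $W$ such that the block root $R_b(X^t)=W_t^2$ has a continuous distribution and*

$$
E\sup_x|L_n(x,P)-J_b(x,P)|\ge c\,\kappa_n(P)^4.
$$

**Remark 2.1.** When $1/\Lambda_n$ is an integer, the right side of (6) is the moment generating function of an average of $1/\Lambda_n$ independent copies of $F(X^0)$. Thus (ii) is the counterpart of Lemma A.2 of Romano and Shaikh (2012), with $1/\Lambda_n$ in place of $\lfloor n/b\rfloor$. The exponent $1/2$ in (ii) is optimal by Theorem 3.1. We do not claim this for the exponents in (i) and (iii). None of the constants depends on $m$.

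**Remark 2.2.** The field may be latent. A root computed from $g(X_t)$, for any measurable $g$, is a root of $X$, so the upper bounds apply to binary and heavy-tailed data. They also apply to $g(X_t,\xi_t)$, where the $\xi_t$ are i.i.d. standard normal and independent of $X$. Indeed, $(X,\xi)$ is again in $\mathbf P_A$, and its value of $\kappa_n$ is at most $\max\{\kappa_n(P),|B|/n^k\}$. This covers spatial count and volatility models.

**Remark 2.3.** Some restriction such as $P\in\mathbf P_A$ is needed for a criterion based on covariances. If $X_t=\sigma\xi_t$, with $\sigma>0$ bounded, nonconstant and independent of $\xi$, then $X$ is white noise. Yet $L_n$ does not concentrate for the root $X_t^2$.

### 2.2. Coverage

Theorem 2.1 allows the coverage argument of Romano and Shaikh (2012) to go through. Write

$$
\Delta_n^+(P)=\sup_x\{J_b(x,P)-J_n(x,P)\},\qquad \Delta_n^-(P)=\sup_x\{J_n(x,P)-J_b(x,P)\}.
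$$

**Theorem 2.2.** *Suppose $\mathbf P\subseteq\mathbf P_A$ satisfies (2). Let $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2<1$. Then (1) holds in each of the following cases:*

*(i) $\alpha_1=0$ and $\sup_{P\in\mathbf P}\Delta_n^+(P)\to0$;*

*(ii) $\alpha_2=0$ and $\sup_{P\in\mathbf P}\Delta_n^-(P)\to0$;*

*(iii) $\sup_{P\in\mathbf P}\sup_x|J_b(x,P)-J_n(x,P)|\to0$.*

**Remark 2.4.** For a single $P$, case (iii) applies whenever $R_n$ and $R_b$ have a common continuous limit law. That law need not be known or Gaussian. If the roots depend on $P$ only through the parameter of interest, as self-normalized roots do, then inverting the event in (1) gives a feasible confidence region.

The next result shows that (2) cannot be weakened.

**Theorem 2.3.** *Suppose $\mathbf P\subseteq\mathbf P_A$ does not satisfy (2). Then $\sup_{P\in\mathbf P}D_n(P)\not\to0$. Furthermore, there are roots satisfying condition (iii) of Theorem 2.2 for which (1) fails with $\alpha_1=0$ and some $\alpha_2\in(0,1)$.*

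This converse concerns validity for all roots. A particular root may behave well even when (2) fails.

### 2.3. Doubling spectral measures

On $\mathbf T^k$, let $|\cdot|$ denote the distance from zero in the maximum norm, and let $Q(\theta,r)=\{\lambda:|\lambda-\theta|\le r\}$. A nonzero finite measure $\mu$ is *$K$-doubling* if $\mu(Q(\theta,2r))\le K\mu(Q(\theta,r))$ for all $\theta$ and all $r>0$.

**Theorem 2.4.** *Let $\mu_1,\dots,\mu_m$ be $K$-doubling. Suppose the matrix spectral measure of $X$ lies between $K^{-1}\operatorname{diag}(\mu_1,\dots,\mu_m)$ and $K\operatorname{diag}(\mu_1,\dots,\mu_m)$ in the positive semidefinite order. Then, for $n\ge4b$,*

$$
\kappa_n(P)\le C\max_j\sup_\theta\frac{\mu_j(Q(\theta,\pi/n))}{\mu_j(Q(\theta,1/b))}\le C'\Big(\frac bn\Big)^\delta, \tag{7}
$$

*where $C,C',\delta>0$ depend only on $K$ and $k$. In particular, the class of such fields satisfies (2) whenever $b/n\to0$.*

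No continuity of the spectral density, or even its existence, is assumed.

## 3. Applications

We write $u\asymp v$ when $u/v$ is bounded above and below by positive constants. Throughout this section, $G_n=\{0,\dots,n-1\}^k$, $B=\{0,\dots,b\}^k$ and $n\ge4b$.

### 3.1. Random fields

**Example 3.1 (Long-memory fields).** Suppose a scalar field has spectral density comparable to one of

$$
\prod_{l=1}^q|\lambda-\theta_l|^{-2d_l},\qquad |\lambda|^{-2d}\ell(1/|\lambda|),\qquad \prod_{j=1}^k|\lambda_j|^{-2e_j}. \tag{8}
$$

Here the $\theta_l$ are distinct, $d_l,d<k/2$ and $e_j<1/2$. The function $\ell$ is slowly varying and locally bounded away from zero and infinity. The parameters may be negative, which gives spectral zeros.

For a vector field, suppose the spectral density matrix is $\Psi(\lambda)\Omega(\lambda)\Psi(\lambda)^*$. Here $\Psi$ is diagonal, each $|\Psi_{jj}|^2$ is comparable to a function in (8), and the eigenvalues of $\Omega(\lambda)$ are bounded away from zero and infinity. This permits correlated components with different memory parameters.

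**Theorem 3.1.** *(i) If $P\in\mathbf P_A$ has a spectral density of one of these forms, then $\kappa_n(P)\to0$ and $D_n(P)\to0$ whenever $b/n\to0$.*

*(ii) If $P$ is scalar and Gaussian with spectral density $f(\lambda)\asymp|\lambda|^{-2d}$, where $0\le d<k/2$, then*

$$
D_n(P)\asymp\kappa_n(P)^{1/2}\asymp(b/n)^{k/2-d}.
$$

Already for $k=1$, part (i) removes the conditions on the Fourier coefficients of $f_0$ in Bai and Taqqu (2017). It also replaces the block size restriction of Betken and Wendler (2018) by $b=o(n)$.

**Example 3.2 (Anharmonic crystals).** Let $k\ge3$, and let $U\in C^2(\mathbf R)$ be even with $1\le U''\le A$. For $h>0$, consider the field on the discrete torus $(\mathbf Z/l\mathbf Z)^k$ with density proportional to

$$
\exp\Big\{-\sum_{s\sim t}U(x_s-x_t)-\frac h2\sum_tx_t^2\Big\},
$$

where the first sum runs over nearest-neighbor edges. Let $\mathbf P$ consist of the weak limit points as $l\to\infty$, for all $h>0$, together with their weak limit points as $h\to0$. The latter are critical, with spectral density of order $|\lambda|^{-2}$. The following bound is uniform in the distance from criticality.

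**Theorem 3.2.** *We have $\mathbf P\subseteq\mathbf P_A$ and $\sup_{P\in\mathbf P}\kappa_n(P)\le C(b/n)^{k-2}$, where $C$ depends only on $A$ and $k$. Hence Theorem 2.2 applies to $\mathbf P$ whenever $b/n\to0$.*

### 3.2. Time series

In the remaining examples $k=m=1$, the series is Gaussian, and $b/n\to0$. We write $\gamma(j)=EX_0X_j=\int e^{ij\lambda}f(\lambda)\,d\lambda$.

**Example 3.3 (Regularly varying covariances).** Fix $0<d<1/2$, and consider series with

$$
\gamma(j)\sim c_0j^{2d-1}\ \text{ for some }c_0>0,\qquad \inf_\lambda f(\lambda)>0. \tag{9}
$$

Bai, Taqqu and Zhang (2016) show that $b=o(n^{1-2d})$ suffices. Their restriction is essentially the best possible under (9).

**Theorem 3.3.** *If $b/n^{1-2d}\to\infty$, there is a Gaussian series satisfying (9) with $\kappa_n(P)\not\to0$. Hence subsampling fails for this series in the sense of Theorem 2.3.*

**Example 3.4 (Band-limited noise).** Let $f(\lambda)=1\{|\lambda|\le\omega\}$ with $0<\omega<\pi$. Although $f$ is bounded, the customary choice $b\asymp\sqrt n$ is too large.

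**Theorem 3.4.** *For this series, $\kappa_n(P)\asymp\min\{1,b^2/n\}$. Hence $D_n(P)\to0$ if and only if $b/\sqrt n\to0$.*

**Example 3.5 (Blocks that do not mix).** Let $f(\lambda)=2+\cos(1/\lambda)$ for $0<|\lambda|\le\pi$. Distant blocks remain dependent, but different lags are linked through different frequencies.

**Theorem 3.5.** *For this series, $D_n(P)\asymp\sqrt{b/n}$. Nevertheless, (3) fails whenever $b/n^{3/4}\to\infty$.*

## Appendix

We drop $P$ from the notation, and write $\kappa=\kappa_n$ and $\Lambda=\Lambda_n$. The constants $c,C$ may change from line to line.

### A.1. Proof of Theorem 2.1

The first lemma is an inequality of large sieve type, proved by the standard device of Taylor expansion about a grid.

**Lemma A.1.** *For each $t\in T$, let $w^{(t)}$ be a linear function of $X^t$. Then*

$$
E|\operatorname{av}_tw^{(t)}|^2\le\Lambda\operatorname{av}_tE|w^{(t)}|^2.
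$$

*Proof.* Let $U_t=\int e^{it\cdot\lambda}\,d\Pi(\lambda)$ be the shift group on the closed complex linear span of the field, with spectral projections $\Pi$. Write $w^{(t)}=U_tw_t$, where $w_t$ is in the span $H$ of the coordinates of $X^0$. The definition of $\kappa$ says that $\|\Pi(I)z\|^2\le\kappa\|z\|^2$ for all $z\in H$ and all cells $I$.

Partition $\mathbf T^k$ into the $n^k$ cells $I_\theta$ centered at the points $\theta$ of the grid $(2\pi/n)\mathbf Z^k$. In multi-index notation, for $\lambda\in I_\theta$,

$$
e^{it\cdot\lambda}=e^{it\cdot\theta}\sum_a\frac{(t/n)^a\{in(\lambda-\theta)\}^a}{a!},\qquad n|\lambda-\theta|\le\pi.
$$

Put $z_{\theta,a}=\sum_te^{it\cdot\theta}(t/n)^aw_t$, which belongs to $H$. Then

$$
\Big\|\Pi(I_\theta)\sum_tU_tw_t\Big\|\le\sqrt\kappa\sum_a\frac{\pi^{|a|}}{a!}\|z_{\theta,a}\|.
$$

Since $T\subseteq\{0,\dots,n-1\}^k$, the discrete Parseval identity gives $\sum_\theta\|z_{\theta,a}\|^2\le n^k\sum_t\|w_t\|^2$. By Minkowski's inequality,

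$$
\Big\|\sum_tU_tw_t\Big\|^2\le e^{2\pi k}\kappa n^k\sum_t\|w_t\|^2.
$$

Divide by $|T|^2$ and use $|T|\ge\rho n^k$. The bound with constant $1$ is Jensen's inequality. ∎

**Lemma A.2.** *Let $\varepsilon$ be $A$-regular and let $u$ be a unit vector. Then:*

*(i) $A^{-1}\le\operatorname{Var}(u\cdot\varepsilon)\le1$ and $E(u\cdot\varepsilon)^8\le C$;*

*(ii) the density of $u\cdot\varepsilon$ is at most $\sqrt A$;*

*(iii) every quadratic polynomial $S$ satisfies $\operatorname{sd}S(\varepsilon)\ge|\partial_u^2S|/(3A)$.*

*Proof.* The Poincaré inequality in (4) bounds the variance by $1$. It also gives centered $1$-Lipschitz functions exponential tails, with absolute constants (Gromov and Milman, 1983). Thus all moments are finite and the eighth moment bound holds.

Since $\nabla V$ grows at most linearly, we may integrate by parts:

$$
E\,\partial_ug=E[g\,\partial_uV]
$$

whenever $g\in C^1$ and both $g$ and $\partial_ug$ grow at most polynomially. The choices $g=\partial_uV$ and $g=(\partial_uV)^3$ give $E(\partial_uV)^2\le A$ and $E(\partial_uV)^4\le3A^2$. The choice $g(x)=u\cdot x$ gives $1\le A\operatorname{Var}(u\cdot\varepsilon)$, which completes (i). Taking $g(x)=\phi(u\cdot x)$ with $0\le\phi\le1$ gives $E\phi'(u\cdot\varepsilon)\le\sqrt A$, which implies (ii).

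For (iii), let $\zeta=(\partial_uV)^2-\partial_u^2V$. Then $E\zeta=0$ and $\|\zeta\|_2\le3A$. Two integrations by parts give $E[S\zeta]=\partial_u^2S$, and the Cauchy–Schwarz inequality completes the proof. ∎

For Gaussian vectors, the next lemma holds with the factor $\tau$ in place of $18A\sqrt\tau$; see Courtade (2024) for such linearized Brascamp–Lieb inequalities. Our proof for regular vectors uses the stochastic localization of Eldan (2013). Its final step follows an argument presented in Klartag and Lehec (2024, Section 5).

**Lemma A.3.** *Let $\varepsilon$ be $A$-regular and let $0<\tau\le1$. Let $H_t$, $t\in T$, be subspaces such that*

$$
|\operatorname{av}_tv_t|^2\le\tau\operatorname{av}_t|v_t|^2\qquad\text{for all choices of }v_t\in H_t. \tag{10}
$$

*If $F_t$ is a bounded measurable function of the orthogonal projection of $\varepsilon$ on $H_t$, then*

$$
\operatorname{Var}(\operatorname{av}_tF_t)\le18A\sqrt\tau\,\operatorname{av}_t\operatorname{Var}F_t.
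$$

*Proof.* Put $S=\operatorname{av}_tF_t$, $\sigma^2=\operatorname{av}_t\operatorname{Var}F_t$ and $s_0=2A/\sqrt\tau$. Let $Z_s=s\varepsilon+\beta_s$, where $\beta$ is an independent standard Brownian motion. A subscript $s$ on $E$, $\operatorname{Var}$ or $\operatorname{Cov}$ denotes conditioning on $(Z_r)_{r\le s}$. The conditional density of $\varepsilon$ is proportional to

$$
\exp\{-V(x)+Z_s\cdot x-s|x|^2/2\}.
$$

For $s\ge s_0$, the Hessian of its negative logarithm is at least $s-A\ge s/2$. The variance inequality of Brascamp and Lieb (1976) for such densities gives

$$
\operatorname{Var}_sg\le(2/s)E_s|\nabla g|^2. \tag{11}
$$

For bounded measurable $g$, the martingale $E_sg$ is a smooth function of $(s,Z_s)$. Its gradient in $Z_s$ is $v_s(g)=\operatorname{Cov}_s(g,\varepsilon)$. The martingale converges to $g(\varepsilon)$, because $Z_s/s\to\varepsilon$. By Itô's formula,

$$
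E\operatorname{Var}_{s_0}g=\int_{s_0}^\infty E|v_s(g)|^2\,ds. \tag{12}
$$

We next show that $v_s(F_t)$ nearly lies in $H_t$. Let $u\perp H_t$ be a unit vector. Since $F_t$ is constant in the direction $u$, integration along lines parallel to $u$ gives

$$
E_s[F_t\,(\partial_uV+s\,u\cdot\varepsilon-u\cdot Z_s)]=0.
$$

The same identity holds with $1$ in place of $F_t$. Hence

$$
s\,u\cdot v_s(F_t)=-\operatorname{Cov}_s(F_t,\partial_uV).
$$

By (4) and (11), $\operatorname{Var}_s(\partial_uV)\le2A^2/s$. The component of $v_s(F_t)$ orthogonal to $H_t$ therefore has squared length at most $2A^2s^{-3}\operatorname{Var}_sF_t$.

Applying (10) to the components in $H_t$, we obtain

$$
|v_s(S)|^2\le2\tau\operatorname{av}_t|v_s(F_t)|^2+4A^2s^{-3}\operatorname{av}_t\operatorname{Var}_sF_t.
$$

Take expectations and integrate, using (12) and $E\operatorname{Var}_sF_t\le\operatorname{Var}F_t$. This gives

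$$
E\operatorname{Var}_{s_0}S\le(2\tau+2A^2/s_0^2)\sigma^2=\tfrac52\tau\sigma^2. \tag{13}
$$

It remains to bound $\operatorname{Var}(E_{s_0}S)$. Poincaré constants are subadditive under independent sums, so $Z_{s_0}$ satisfies a Poincaré inequality with constant $s_0^2+s_0$. Also, (11) for linear functions gives $|v_{s_0}(S)|^2\le(2/s_0)\operatorname{Var}_{s_0}S$. Thus

$$
\operatorname{Var}(E_{s_0}S)\le(s_0^2+s_0)E|v_{s_0}(S)|^2\le2(s_0+1)E\operatorname{Var}_{s_0}S.
$$

Together with (13), this yields $\operatorname{Var}S\le\frac52(2s_0+3)\tau\sigma^2\le18A\sqrt\tau\,\sigma^2$. ∎

*Proof of (5) and (6).* Let $Y_0$ be a vector whose coordinates form an orthonormal basis of the real linear span of $X^0$, and let $Y_t$ be its shift. Each of $X^t$ and $Y_t$ is almost surely a linear function of the other, so we may regard $F$ as a function of $Y_t$. By Lemma A.1,

$$
\operatorname{Cov}(Y_t)=\mathrm{Id},\qquad \operatorname{Cov}\big((Y_t)_{t\in T}\big)\le\Lambda|T|\,\mathrm{Id}. \tag{14}
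$$

By the definition of $\mathbf P_A$, the vector $(Y_t)_{t\in T}$ is a limit of vectors $(M_t\varepsilon)_{t\in T}$, with $\varepsilon$ being $A$-regular. Let $H_t$ be the row space of $M_t$, and let $v_t=M_t'a_t$. Lemma A.2(i), (14) and convergence of the covariances give, uniformly in the $a_t$,

$$
\Big|\sum_tv_t\Big|^2\le A\operatorname{Var}\Big(\sum_ta_t'M_t\varepsilon\Big)\le(1+o(1))A\Lambda|T|\sum_t|a_t|^2.
$$

They also give $|a_t|^2\le(1+o(1))|v_t|^2$. Thus (10) eventually holds with $\tau=\min\{1,2A\Lambda\}$. Apply Lemma A.3 and pass to the limit to obtain (5) for bounded continuous $F$. Such functions are dense in $L^2$ of the common law of the $Y_t$, so (5) holds in general.

For (6), we use the following form of the Brascamp–Lieb inequality (Chen, Dafnis and Paouris, 2015, Theorem 1). If centered jointly Gaussian vectors $Y_t$ each have identity covariance, and their joint covariance is at most $p\,\mathrm{Id}$, then for nonnegative measurable $g_t$,

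$$
E\prod_tg_t(Y_t)\le\prod_t\big(Eg_t(Y_t)^p\big)^{1/p}.
$$

By (14), we may take $p=\Lambda|T|$ and $g_t=\exp(sF/|T|)$. This is (6). ∎

*Proof of the bounds on $D_n$.* Fix a block root. Let $\upsilon$ be uniform on $[0,1]$, and for $u\in[0,1]$ put

$$
F_u(r)=\Pr\{J_b(r-)+\upsilon(J_b(r)-J_b(r-))\le u\}.
$$

Then $F_u$ increases with $u$, $EF_u(R_b)=u$, and $F_{J_b(x)}(R_b)=1\{R_b\le x\}$ almost surely. Set $\chi(u)=\operatorname{av}_tF_u(R_b(X^t))-u$ and

$$
N_j=\max_{1\le i\le2^j}|\chi(i2^{-j})-\chi((i-1)2^{-j})|.
$$

Monotonicity and binary expansion give, for any integer $j_0\ge0$,

$$
\sup_x|L_n(x)-J_b(x)|\le2^{-j_0}+\sum_{j=1}^{j_0}N_j. \tag{15}
$$

Each increment in $N_j$ is a centered average of a function with values in $[0,1]$ and mean $2^{-j}$. Such a function has variance at most $2^{-j}$.

Let $v=\min\{1,26A^{3/2}\Lambda^{1/2}\}$. Summing the variances of the increments gives $EN_j\le\sqrt v$. With $j_0=\lceil\log_2(1/v)\rceil$, (15) yields $D_n\le Cv^{2/5}\le C\kappa^{1/5}$.

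In the Gaussian case, use (6) and the inequality $e^y\le1+y+y^2$ for $|y|\le1$. The log moment generating function of each increment is then at most $s^2\Lambda2^{-j}$ for $|s|\le1/\Lambda$. Hence

$$
EN_j\le(j+1)/s+s\Lambda2^{-j},\qquad 0<s\le1/\Lambda.
$$

For $j\le j_0=\lfloor\log_2(1/\Lambda)\rfloor$, choose $s=(2^j/\Lambda)^{1/2}$ to get $EN_j\le(j+2)2^{-j/2}\sqrt\Lambda$. Now (15) gives $D_n\le C\sqrt\Lambda$. ∎

*Proof of (iii).* Take a filter and a cell $I$ that attain at least half the supremum defining $\kappa$. Passing to the real or imaginary part and normalizing, we get a real filter $W$ with $EW_0^2=1$ and $\nu_W(I)\ge\kappa/4$.

Divide $I$ into a bounded number of cubes of side at most $1/(kn)$. One of them, with center $\theta$, has mass at least $c\kappa$. On this cube, $|t\cdot(\lambda-\theta)|\le1/2$ for all $t\in T$. Therefore

$$
E|\operatorname{av}_te^{-it\cdot\theta}W_t|^2=\int|\operatorname{av}_te^{it\cdot(\lambda-\theta)}|^2\,d\nu_W(\lambda)\ge c\kappa.
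$$

Taking the real or imaginary part, we find $c_t\in[-1,1]$ with $\operatorname{Var}(\operatorname{av}_tc_tW_t)\ge c\kappa$.

Approximate $(W_t)_{t\in T}$ by $(w_t\cdot\varepsilon)_{t\in T}$, with $\varepsilon$ being $A$-regular. Put $w=\operatorname{av}_tc_tw_t$ and $u=w/|w|$. Far enough along the approximating sequence,

$$
\partial_u^2\operatorname{av}_t(w_t\cdot x)^2=2\operatorname{av}_t(w_t\cdot u)^2\ge2|w|^2\ge2\operatorname{Var}(w\cdot\varepsilon)\ge c\kappa.
$$

Apply Lemma A.2(iii). The eighth moment bound in Lemma A.2(i) lets us pass to the limit, so $S=\operatorname{av}_tW_t^2$ satisfies $\operatorname{sd}S\ge c\kappa$. Parts (i) and (ii) of that lemma also show that $EW_0^8\le C$ and that $W_0$ has no atoms.

Let $\eta=E\sup_x|L_n(x)-J_b(x)|$ for the root $W_t^2$. For $y>0$, put $S_y=\operatorname{av}_t\min\{W_t^2,y\}$. Then

$$
S_y-ES_y=\int_0^y\{J_b(x)-L_n(x)\}\,dx,
$$

so $\operatorname{sd}S_y\le y\sqrt\eta$. Also $\operatorname{sd}(S-S_y)\le\|W_0^4\|_2/y\le C/y$. Minimizing over $y$ gives $c\kappa\le C\eta^{1/4}$. ∎

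### A.2. Proof of Theorem 2.2

We use Lemma A.1(vi)–(vii) of Romano and Shaikh (2012). Let $R$ have distribution function $J$, and let $L$ be a random distribution function, possibly dependent on $R$. If $\sup_x(L-J)\le a$ with probability at least $1-\delta$, then

$$
P\{R\le L^{-1}(1-\alpha)\}\ge1-\alpha-a-\delta.
$$

If the same hypothesis holds for $J-L$, the same bound holds for $P\{R\ge L^{-1}(\alpha)\}$.

By Markov's inequality, $\sup_x|L_n-J_b|\le\sqrt{D_n}$ with probability at least $1-\sqrt{D_n}$. The probability in (1) is therefore at least

$$
1-\alpha_1-\alpha_2-\Delta_n^-1\{\alpha_1>0\}-\Delta_n^+1\{\alpha_2>0\}-4\sqrt{D_n}.
$$

The result follows from Theorem 2.1(i). ∎

### A.3. Proof of Theorem 2.3

By Theorem 2.1(iii), along a subsequence there are $P_n\in\mathbf P$ and continuously distributed block roots with $E\sup_x|L_n-J_b|\ge\eta$, where $\eta>0$ is fixed. This proves the first assertion. For all other pairs $(n,P)$, set both roots equal to zero.

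Fix $n$ in the subsequence. Replacing $R_b$ by $J_b(R_b)$, assume that $J_b$ is uniform on $[0,1]$. Put $e(x)=L_n(x)-x$ and $\bar e=\int_0^1e$. Almost surely $e(0)=e(1)=0$. Extend $e$ periodically, so that $e(x)+x$ is nondecreasing on $\mathbf R$.

If $|e(x_0)-\bar e|=a$, then on one side of $x_0$ we have $|e(x)-\bar e|\ge a-|x-x_0|$. Since $1\ge\sup|e-\bar e|\ge\frac12\sup|e|$, it follows that

$$
E\int_0^1(e-\bar e)^2\ge\tfrac1{24}E\sup|e|^3\ge\tfrac1{24}\eta^3.
$$

The function $1+e-\bar e$ is a random probability density on $[0,1]$, and its expectation is identically $1$. Let $q(X,\cdot)$ be its quantile function. If $\upsilon$ is uniform and independent of $X$, then $R=q(X,\upsilon)$ is uniform, and

$$
EL_n(R-)=\tfrac12+E\int_0^1e\,(1+e-\bar e)=\tfrac12+E\int_0^1(e-\bar e)^2\ge\tfrac12+\tfrac1{24}\eta^3.
$$

We now remove the randomization. Fix $t\in T$, and let $\upsilon_l$ be the fractional part of $lR_b(X^t)$. For bounded $\psi$ and an interval $I\subseteq[0,1]$, the Riemann–Lebesgue lemma gives

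$$
E[\psi(X)1\{\upsilon_l\in I\}]\to|I|\,E\psi(X)\qquad(l\to\infty).
$$

Bracketing by step functions shows that $E\phi(X,\upsilon_l)\to E\phi(X,\upsilon)$ for every bounded measurable $\phi$ that is monotone in its second argument. This applies to $1\{q(X,u)\le x\}$ and to $L_n(q(X,u)-)$. Hence, for large $l$, the root $R_n=q(X,\upsilon_l)$ satisfies

$$
\sup_x|J_n(x)-J_b(x)|\le1/n,\qquad EL_n(R_n-)\ge\tfrac12+\tfrac1{25}\eta^3. \tag{16}
$$

The event $R_n\le L_n^{-1}(u)$ implies $L_n(R_n-)\le u$. If (1) held with $\alpha_1=0$ for every $\alpha_2\in(0,1)$, we would have $\limsup_nP_n\{L_n(R_n-)>u\}\le1-u$ for every $u\in(0,1)$. Integrating over $u$ and applying Fatou's lemma would give $\limsup_nEL_n(R_n-)\le1/2$. This contradicts (16). ∎

### A.4. Proof of Theorem 2.4

For doubling weights on the circle, inequalities of the following kind are due to Mastroianni and Totik (2000). We give a proof for measures on $\mathbf T^k$.

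**Lemma A.4.** *Let $\mu$ be $K$-doubling, and let $p$ be a trigonometric polynomial with frequencies in $[-b,b]^k$. Then*

$$
\sup_\theta|p(\theta)|^2\mu(Q(\theta,1/b))\le C\int|p|^2\,d\mu,
$$

*where $C$ depends only on $K$ and $k$.*

*Proof.* Put $w(\theta)=\mu(Q(\theta,1/b))$ and $M=\sup|p|^2w$. Doubling gives

$$
w(\theta)\le K(1+b|\theta-\lambda|)^{\log_2K}w(\lambda).
$$

Choose Schwartz functions $\psi_j$ on $\mathbf R^k$ with $\int\psi_j(u)e^{iy\cdot u}\,du=iy_j$ for $y\in[-1,1]^k$. Then

$$
|\partial_jp(\theta)|=b\Big|\int\psi_j(u)p(\theta+u/b)\,du\Big|\le Cb\{M/w(\theta)\}^{1/2}.
$$

Choose $\theta_0$ with $|p(\theta_0)|^2w(\theta_0)\ge M/2$. On $Q(\theta_0,1/b)$ we have $|\nabla p|\le Cb|p(\theta_0)|$. Thus $|p|\ge|p(\theta_0)|/2$ on $Q(\theta_0,c/b)$. By doubling, this cube has mass at least $c'w(\theta_0)$. Hence $\int|p|^2\,d\mu\ge c'M/8$. ∎

*Proof of Theorem 2.4.* Let $p_1,\dots,p_m$ be the components of the transfer function $\sum_sp_se^{is\cdot\lambda}$ of a filter $W$. The measure $\nu_W$ is within a factor $K$ of $\sum_j|p_j|^2\,d\mu_j$, so it suffices to treat a single doubling measure $\mu$.

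If $\lambda$ lies in the cell $I$ with center $\theta$, then $|\lambda-\theta|\le\pi/n\le1/b$. Hence $\mu(Q(\lambda,1/b))\ge K^{-1}\mu(Q(\theta,1/b))$. Bounding $|p|^2$ on $I$ by Lemma A.4 gives the first inequality in (7).

For $r\le\pi/4$, let $\theta'=\theta+(3r,0,\dots,0)$. The cubes $Q(\theta,r)$ and $Q(\theta',r)$ are disjoint subsets of $Q(\theta,4r)$, and $Q(\theta,r)\subseteq Q(\theta',4r)$. Therefore

$$
\mu(Q(\theta,4r))\ge(1+K^{-2})\mu(Q(\theta,r)).
$$

Iterating from $r=\pi/n$ up to $1/b$ gives the second inequality, with $\delta=\log_4(1+K^{-2})$. ∎

### A.5. Proofs of Theorems 3.1–3.5

*Proof of Theorem 3.1.* For $r\le\pi$, the integral over $Q(\theta,r)$ of a function in (8) is comparable to $r^k$ times that function at $\theta$, with each distance $|\cdot|$ replaced by $|\cdot|+r$. For the slowly varying factor, this follows from Karamata's theorem. All these measures are therefore doubling, and (i) follows from Theorems 2.4 and 2.1.

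For (ii), the spectral mass of $Q(\theta,r)$ is comparable to $r^k(|\theta|+r)^{-2d}$. Thus (7) gives $\kappa\le C(b/n)^{k-2d}$. By Theorem 2.1(ii), it remains to show that $D_n\ge c(b/n)^{k/2-d}$.

The block sum has variance at most $Cb^{k+2d}$, as is seen by splitting its spectral integral at $|\lambda|=1/b$. Let $W_t$ be the block sum scaled to unit variance, and let $\bar W=\operatorname{av}_tW_t$. Integrating over $|\lambda|\le c/n$ gives

$$
\sigma^2:=\operatorname{Var}\bar W\ge cb^{2k}n^{2d-k}/b^{k+2d}=c(b/n)^{k-2d}.
$$

Use $W_t$ as the block root, and put $\zeta=L_n(0)-1/2$. Gaussian regression gives $E[\zeta\bar W]=-\sigma^2/\sqrt{2\pi}$, so $E\zeta^2\ge\sigma^2/(2\pi)$. By (6) and Hoeffding's lemma, $Ee^{s\zeta}\le e^{s^2\Lambda/8}$, so $E\zeta^4\le C\Lambda^2\le C\sigma^4$. Hölder's inequality now gives

$$
D_n\ge E|\zeta|\ge(E\zeta^2)^{3/2}(E\zeta^4)^{-1/2}\ge c\sigma.\qquad∎
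$$

*Proof of Theorem 3.2.* Let $H$ be the matrix of the quadratic form $\sum_{s\sim t}(x_s-x_t)^2+h\sum_tx_t^2$. The Hessian of the energy lies between $H$ and $AH$. The vector $H^{1/2}X$ has mean zero by symmetry, and its potential has Hessian between $\mathrm{Id}$ and $A\,\mathrm{Id}$. It is therefore $A$-regular, by the Brascamp–Lieb variance inequality. Lemma A.2(i) gives the classical bounds

$$
A^{-1}H^{-1}\le\operatorname{Cov}X\le H^{-1},
$$

together with $EX_0^8\le C(EX_0^2)^4$.

As $l\to\infty$, the entries of $H^{-1}$ converge to the Fourier coefficients of

$$
f_h(\lambda)=(2\pi)^{-k}\Big\{h+\sum_j(2-2\cos\lambda_j)\Big\}^{-1}.
$$

Since $k\ge3$, we have $f_h\to f_0$ in $L^1$ as $h\to0$. The moment bounds give tightness and convergence of covariances in both limits. Thus every $P\in\mathbf P$ is in $\mathbf P_A$. By Herglotz's theorem, its spectral density lies between $A^{-1}f_h$ and $f_h$ for some $h\ge0$.

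Uniformly in $h\ge0$, $\theta$ and $r\le\pi$,

$$
\int_{Q(\theta,r)}f_h\asymp\frac{r^k}{h+|\theta|^2+r^2}.
$$

These measures are uniformly doubling, and (7) gives $\kappa\le C(b/n)^{k-2}$. ∎

In the remaining proofs, $\mathcal F_n$ is the Fejér kernel, normalized as a probability density on $\mathbf T$. Its Fourier coefficients are $(1-|j|/n)_+$. It is bounded by $n$ and gives mass at least $c$ to $[-\pi/n,\pi/n)$.

*Proof of Theorem 3.3.* The density $g(\lambda)=|1-e^{i\lambda}|^{-2d}$ satisfies (9). Put

$$
f(\lambda)=g(\lambda)+\sum_{l\ge1}a_l\{\mathcal F_{n_l}(\lambda-\pi/2)+\mathcal F_{n_l}(\lambda+\pi/2)\},
$$

where

$$
a_l=b_{n_l}^{-1}\Big(1+\sum_{r<l}a_rn_r\Big).
$$

Since $b/n^{1-2d}\to\infty$, we can choose $n_1<n_2<\cdots$ inductively so that $a_ln_l^{1-2d}\le2^{-l}$ and $a_{l+1}\le a_l/2$. The added terms change $\gamma(j)$ by at most

$$
2\sum_{l:n_l>j}a_l\le2j^{2d-1}\sum_{l:n_l>j}2^{-l}=o(j^{2d-1}).
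$$

Thus $f$ satisfies (9).

For $n=n_l$, use the filter with transfer function $p(\lambda)=(b+1)^{-1}\sum_{s=0}^be^{is(\lambda-\pi/2)}$. We have $|p|\le1$ and $\int|p|^2\le2\pi/b$, and $|p|\le C/b$ on $[-1,1]$. Hence $g$ and the terms with index less than $l$ contribute at most $Ca_l$ to $\int|p|^2f$. The remaining terms contribute at most $4a_l$.

On the cell centered at $\pi/2$ we have $|p|\ge1/2$, and $f$ gives that cell mass at least $ca_l$. Therefore $\kappa_{n_l}\ge c$ for all $l$. ∎

*Proof of Theorem 3.4.* Let $p$ be the transfer function of a filter. Then $|p(\lambda)|^2+|p(-\lambda)|^2=r(\cos\lambda)$ for a polynomial $r$ of degree at most $b$. On $[\cos\omega,1]$, Markov's polynomial inequality gives $\|r'\|_\infty\le Cb^2\|r\|_\infty$. Hence $r$ is at least half its maximum on a subinterval of length $c/b^2$. It follows that

$$
\max_{|\lambda|\le\omega}|p(\lambda)|^2\le Cb^2\int_{-\omega}^\omega|p|^2,
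$$

and so $\kappa\le Cb^2/n$.

For the lower bound, let $q=\lfloor b/2\rfloor+1$. Define a polynomial $\phi$ of degree $q-1$ by

$$
\phi(\sin^2x)=\Big(\frac{\sin qx}{q\sin x}\Big)^2.
$$

On $[0,1]$ we have $0\le\phi(y)\le\min\{1,(q^2y)^{-1}\}$, and $\phi(y)\ge4/\pi^2$ for $y\le q^{-2}$. Put $y(\lambda)=(\cos\lambda-\cos\omega)/(1-\cos\omega)$, which is comparable to $\omega-|\lambda|$ on $[-\omega,\omega]$.

The function $p(\lambda)=e^{i(q-1)\lambda}\phi(y(\lambda))$ is the transfer function of a filter. It satisfies $\int|p|^2f\le C/b^2$, and $|p|\ge c$ on $[\omega-c/b^2,\omega]$. The cell ending at $\omega$ gives $\kappa\ge c\min\{1,b^2/n\}$. The last assertion of the theorem follows from Theorem 2.1. ∎

*Proof of Theorem 3.5.* Since $1\le f\le3$, the first assertion is Theorem 3.1(ii) with $d=0$.

For $n/2\le j\le n$, put $\theta=j^{-1/2}$. Take the filter $W$ with spectral density $\mathcal F_{b+1}(\lambda-\theta)f(\lambda)$, so that $E|W_0|^2\le3$. Choose $r_n$ with $br_n\to\infty$ and $n^{3/4}r_n\to0$. The kernel gives mass $1-o(1)$ to the set $|\lambda-\theta|\le r_n$. On this set, uniformly in $j$,

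$$
\frac1\lambda=2\sqrt j-j\lambda+\frac{j(\lambda-\theta)^2}\lambda=2\sqrt j-j\lambda+o(1).
$$

Because $j>b$, the Fourier coefficients of the kernel at $j$ and $2j$ vanish. Hence

$$
EW_j\overline{W_0}=\int e^{ij\lambda}\{2+\cos(2\sqrt j-j\lambda)\}\mathcal F_{b+1}(\lambda-\theta)\,d\lambda+o(1)=\tfrac12e^{2i\sqrt j}+o(1).
$$

The largest canonical correlation between $X^0$ and $X^j$ is the operator norm of a real matrix, so it is unchanged by allowing complex coefficients. It is therefore at least $1/6-o(1)$. For jointly Gaussian vectors, the strong mixing coefficient is at least $1/(2\pi)$ times the largest canonical correlation (Kolmogorov and Rozanov, 1960). Thus $\alpha^{\rm mix}_{j,b}$ is bounded away from zero for $n/2\le j\le n$ and all large $n$, and (3) fails. ∎
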